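# Shrinking loops in noncrossing partition complexes of types $A$ and $B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brady and McCammond conjectured that the order complex of the noncrossing partition lattice is CAT(0) in its orthoscheme metric, which would imply that braid groups are CAT(0). The conjecture says that, in a piecewise spherical complex attached to the lattice of rank $n$, every loop shorter than $2\pi$ can be contracted through loops shorter than $2\pi$.

We prove an asymptotic form of this statement. In types $A_n$ and $B_n$ with $n\ge 16$, such a contraction exists for every loop shorter than $2\pi(1-1/n)$. A similar bound holds in Reiner's pseudo-types $BD_n^S$. We do not prove the conjecture itself.

## Introduction

The noncrossing partitions of type $A_n$, denoted $\mathrm{NC}^A_n$, are the partitions of $n+1$ points on a circle whose blocks have disjoint convex hulls. Under refinement they form a graded lattice of rank $n$. The centrally symmetric noncrossing partitions of $2n$ points form Reiner's lattice $\mathrm{NC}^B_n$ [Rei]. This paper concerns the curvature of the order complexes of these lattices.

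Brady and McCammond [BM] put a piecewise Euclidean metric on the order complex $|P|$ of any bounded graded poset $P$. They conjectured that $|\mathrm{NC}^A_n|$ is CAT(0) for all $n$, and showed that this would make every braid group a CAT(0) group. They proved the conjecture for $n\le 4$. Haettel, Kielak and Schwer [HKS] proved it for $n=5$, and Jeong [Jeo] for $n=6$.

The problem is really about the *diagonal link* $K(P)$, a piecewise spherical complex described below. Call a loop *shrinkable* if it can be contracted through loops whose lengths are bounded by a number less than $2\pi$. Let $\lambda(P)$ be the largest number, at most $2\pi$, such that every loop in $K(P)$ of smaller length is shrinkable. By results of [BM] and Bowditch [Bow], the conjecture is equivalent to
$$\lambda(\mathrm{NC}^A_n)=2\pi\quad\text{for all } n.$$
Our main result, Theorem 2, is that for $P=\mathrm{NC}^A_n$ or $\mathrm{NC}^B_n$,
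$$\lambda(P)\ge 2\pi\left(1-\frac1n\right)\quad\text{for all } n\ge 16 .$$
We also obtain $\lambda(\mathrm{NC}^A_n)\ge 8\pi/5$ in every rank. These bounds are unconditional. They imply that if the conjecture first fails in some rank $n\ge16$, then the cone responsible is within a factor $n/(n-1)$ of a CAT(0) cone (Theorem 3).

Our tool is left modularity. Thomas [Tho] used left modular elements, through a theorem of Liu, to determine the homotopy types of intervals in the Tamari lattices of types $B_n$ and $BD^S_n$. Here we use them metrically. A left modular atom gives an explicit contraction of a loop, which may lengthen the loop along the way. We show that when there are many such atoms, one of them lengthens it very little.

The idea of combining Bowditch's theory with distinguished vertices of the diagonal link is due to [HKS], whose "universal vertices" include the ones we use in type $A$. The contraction is modelled on the flow towards a point at infinity in a Euclidean building. The new ingredients are the estimate for its cost and the averaging argument.

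These results fall short of the conjecture, and they do not show that any new group is CAT(0). In the last section we prove a similar bound in type $BD^S_n$, where the CAT(0) property fails. Removing the error term will therefore require more than the left modularity used here.

## The diagonal link

Throughout, $P$ is a finite bounded graded poset of rank $n\geq 3$.

A *filtration* of $P$ is a right-continuous order-preserving map $x:\mathbb R\to P$ which equals $\hat0$ for $t\ll0$ and $\hat1$ for $t\gg0$. Its *heights* are
$$t_j(x)=\min\{t\mid \operatorname{rk}x(t)\ge j\},\qquad 1\le j\le n.$$
For a maximal chain $C$, let $Y_C$ be the set of filtrations with values in $C$. The heights identify $Y_C$ with the Euclidean cone $\{t_1\le\dots\le t_n\}\subset\mathbb R^n$. We write $Y(P)$ for the union of the $Y_C$, with the resulting length metric.

The filtrations with all heights in $[0,1]$ form the orthoscheme complex $|P|$ of [BM]. Let $Y_0(P)$ be the subset of $Y(P)$ where $\sum t_j=0$. The diagonal link $K(P)$ is the subset of $Y_0(P)$ where $\sum t_j^2=1$, with its own length metric. Its vertices are the elements of $P\setminus\{\hat0,\hat1\}$. The space $Y_0(P)$ is the Euclidean cone over $K(P)$, and $Y(P)=Y_0(P)\times\mathbb R$. The substitution $t_j\mapsto -t_{n+1-j}$ identifies $K(P)$ with the diagonal link of the dual poset.

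A loop is *short* if its length is less than $2\pi$. By a *closed geodesic* we mean a nonconstant closed local geodesic. We need two known results.

**Proposition 1** ([BM, Section 5]; see also [BH, Chapter II.5]).

(i) *$|P|$ is CAT(0) iff there is no interval $I$ of $P$ for which $K(I)$ contains a short closed geodesic.*

(ii) *If $|I|$ is CAT(0) for every proper interval $I$ of $P$, then $K(P)$ is locally CAT(1).*

(iii) *$|P\times Q|$ is isometric to $|P|\times|Q|$.* ∎

**Proposition 2** ([Bow, Section 3.1]). *Let $X$ be a compact, locally CAT(1) length space.*

(i) *No short closed geodesic in $X$ is shrinkable.*

(ii) *The following are equivalent: $X$ is CAT(1); $X$ has no short closed geodesic; every short loop in $X$ is shrinkable.* ∎

Every proper interval of $\mathrm{NC}^A_n$ is a product of type $A$ noncrossing partition lattices of smaller rank. Induction on $n$ now gives the reformulation of the conjecture stated in the introduction.

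## Sliding along a left modular atom

Call an atom $a$ of $P$ *left modular* if, whenever $a\not\le u$, the join $u\vee a$ exists and covers $u$. In a lattice this agrees with the usual meaning of the term. Left modular coatoms are defined dually.

Fix a left modular atom $a$. For a filtration $x$, put
$$b_a(x)=\min\{t\mid a\le x(t)\}.$$
For $s\ge0$, define a filtration $x^s$ by
$$x^s(t)=\begin{cases}x(t)&\text{for } t<b_a(x)-s,\\ x(t)\vee a&\text{for } t\ge b_a(x)-s.\end{cases}$$

**Lemma 1.** *The heights of $x^s$ are those of $x$, with one copy of $b_a(x)$ replaced by $b_a(x)-s$. The map $(x,s)\mapsto x^s$ is continuous, and for fixed $s$ it is 1-Lipschitz in $x$.*

*Proof.* Let $C$ be a maximal chain $u_0\lessdot\dots\lessdot u_n$, and let $j$ be least such that $a\le u_j$. On $Y_C$ we have $b_a=t_j$. For $1\le i\le j$, let $C_i$ be
$$u_0,\dots,u_{i-1},\ \ u_{i-1}\vee a,\dots,u_{j-1}\vee a=u_j,\ \ u_{j+1},\dots,u_n .$$
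This is a maximal chain, because $u_l\vee a$ has rank $l+1$ for $l<j$.

Put $t_0=-\infty$, and consider the closed convex region of $Y_C\times[0,\infty)$ where $t_{i-1}\le t_j-s\le t_i$. On this region $x^s$ lies in $Y_{C_i}$, and its heights are
$$(t_1,\dots,t_{i-1},\ t_j-s,\ t_i,\dots,t_{j-1},\ t_{j+1},\dots,t_n).$$
As $C$ and $i$ vary, these finitely many regions cover $Y(P)\times[0,\infty)$. This proves the statement about heights, and also continuity.

For fixed $s$, the displayed formula is a Euclidean isometry. Hence a segment in any $Y_C$ is sent to a path of the same length, and the map is 1-Lipschitz. ∎

On $K(P)$ it is convenient to rescale $b_a$. Put
$$\beta_a=\sqrt{\tfrac{n}{n-1}}\;b_a,\qquad \beta_a^+=\max(\beta_a,0).$$

**Lemma 2.** *The function $\beta_a$ takes values in $[-1,1]$, and $\arcsin\beta_a$ is 1-Lipschitz on $K(P)$.*

*Proof.* On the spherical simplex $K(P)\cap Y_C$, the function $\beta_a$ is the inner product with the unit vector in the direction of $e_j-\frac1n(1,\dots,1)$. So on this simplex $\arcsin\beta_a$ is $\pi/2$ minus the spherical distance to a fixed point. ∎

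For a left modular coatom $c$, we define $\beta_c$ by applying the same construction to the dual poset. Explicitly, $\beta_c=-\sqrt{n/(n-1)}\;t_j$ on $K(P)\cap Y_C$, where $j$ is least such that $u_j\not\le c$. Lemma 2 holds for $\beta_c$ as well.

**Proposition 3.** *Let $a$ be a left modular atom or coatom, and let $\gamma$ be a loop in $K(P)$ of length $\ell$, parametrized by arc length. Suppose that $\beta_a<1$ along $\gamma$, and that*
$$M:=\int_0^\ell\frac{d\theta}{\sqrt{1-\beta_a^+(\gamma(\theta))^2}}<2\pi .$$
*Then $\gamma$ is shrinkable.*

*Proof.* By duality we may take $a$ to be an atom. Let $Z:Y(P)\to Y_0(P)$ be the projection, which subtracts the average height from all the heights. Put $c_s(\theta)=Z(\gamma(\theta)^s)$. By Lemma 1, each $c_s$ is a 1-Lipschitz loop in the cone $Y_0(P)$.

Let $\rho_s(\theta)$ be the distance from $c_s(\theta)$ to the apex. Write $b$ and $\beta$ for the values of $b_a$ and $\beta_a$ at $\gamma(\theta)$, and put $\sigma=s\sqrt{(n-1)/n}$. The heights of $\gamma(\theta)^s$ have sum $-s$ and sum of squares $1-2sb+s^2$. Since $\sigma\ge0$, it follows that
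$$\rho_s^2=1-2sb+s^2-\frac{s^2}{n}=1-2\sigma\beta+\sigma^2\ \ge\ 1-(\beta^+)^2>0 .$$
Thus $c_s$ avoids the apex, and its radial projection $\gamma_s$ to $K(P)$ is defined. It depends continuously on $s$, and $\gamma_0=\gamma$.

In a Euclidean cone, two points at radii $r,r'$ whose projections are at distance $\delta\le\pi$ are at distance at least $2\sqrt{rr'}\sin(\delta/2)$. Therefore
$$\operatorname{length}(\gamma_s)\le\int_0^\ell\frac{d\theta}{\rho_s(\theta)}\le M .$$

Finally, suppose that $s>2$. Then $\gamma(\theta)^s$ lies in a cone $Y_{C_1}$ whose chain contains $a$, and its vector of heights differs from $(-s,0,\dots,0)$ by a unit vector. So $\gamma_s$ converges uniformly to the vertex $a$ as $s\to\infty$. We have contracted $\gamma$ through loops of length at most $M$. ∎

## Averaging over left modular elements

Let $\mathcal A$ be a nonempty set of left modular atoms and coatoms. We say that $\mathcal A$ has *multiplicity at most $k$* if, for every cover $u\lessdot v$ in $P$:

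(i) at most $k$ atoms $a\in\mathcal A$ satisfy $a\not\le u$ and $a\le v$;

(ii) at most $k$ coatoms $c\in\mathcal A$ satisfy $u\le c$ and $v\not\le c$.

**Theorem 1.** *Suppose that $\mathcal A$ has multiplicity at most $k$, and put*
$$\varepsilon=\frac{k}{|\mathcal A|}\cdot\frac{n}{n-1}.$$
*Let $0<\alpha<\pi/2$ and $L\ge\pi$ satisfy*
$$\varepsilon L\le\alpha-\sin\alpha\cos\alpha,\tag{1}$$
$$L\left(1+\frac{\varepsilon}{\cos\alpha\,(1+\cos\alpha)}\right)\le2\pi.\tag{2}$$
*Then $\lambda(P)\ge L$.*

*Proof.* We first find an element $a\in\mathcal A$ for which $\beta^+_a$ is small on average along the loop. We then show that $\beta_a$ is bounded away from $1$, and apply Proposition 3.

**Lemma 3.** *At every point of $K(P)$ we have $\sum_{a\in\mathcal A}(\beta_a^+)^2\le\varepsilon|\mathcal A|$.*

*Proof.* Suppose that the point lies in $Y_C$. By (i), each index $j$ is the first index with $a\le u_j$ for at most $k$ of the atoms. So the atoms contribute at most $\frac{kn}{n-1}\sum_{t_j>0}t_j^2$. By (ii), the coatoms contribute at most $\frac{kn}{n-1}\sum_{t_j<0}t_j^2$. Since $\sum t_j^2=1$, the lemma follows. ∎

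**Lemma 4.** *Let $\gamma$ be a loop of length $\ell>0$, parametrized by arc length. If $\beta_a\ge\sin\alpha$ somewhere on $\gamma$, then*
$$\frac1\ell\int_0^\ell\beta_a^+(\gamma(\theta))^2\,d\theta\ \ge\ \frac{\alpha-\sin\alpha\cos\alpha}{\max(\ell,2\alpha)} .$$

*Proof.* Suppose that the inequality $\beta_a\ge\sin\alpha$ holds at $\theta=0$, and put $d=\min(\ell/2,\alpha)$. By Lemma 2, $\beta_a(\gamma(\theta))\ge\sin(\alpha-|\theta|)$ for $|\theta|\le d$. Since $\sin^2$ is increasing on $[0,\alpha]$, the integral is at least
$$2\int_{\alpha-d}^\alpha\sin^2\phi\,d\phi\ \ge\ \frac{2d}{\alpha}\int_0^\alpha\sin^2\phi\,d\phi=\frac d\alpha\,(\alpha-\sin\alpha\cos\alpha).$$
Now divide by $\ell$. ∎

We return to the theorem. Let $\gamma$ be a nonconstant loop of length $\ell<L$. Integrating Lemma 3 along $\gamma$, we find some $a\in\mathcal A$ such that the mean of $(\beta_a^+)^2$ along $\gamma$ is at most $\varepsilon$. Since $\max(\ell,2\alpha)<L$, Lemma 4 and (1) show that $\beta_a<\sin\alpha$ everywhere on $\gamma$.

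Put $w=\sqrt{1-(\beta_a^+)^2}$, so that $w\ge\cos\alpha$ along $\gamma$. Then
$$\frac1w=1+\frac{(\beta_a^+)^2}{w(1+w)}\le1+\frac{(\beta_a^+)^2}{\cos\alpha\,(1+\cos\alpha)} .$$
Integrating and using (2), we obtain
$$\int_0^\ell\frac{d\theta}{w}\le\ell\left(1+\frac{\varepsilon}{\cos\alpha\,(1+\cos\alpha)}\right)<2\pi .$$
By Proposition 3, $\gamma$ is shrinkable. This proves Theorem 1. ∎

**Corollary.** *With $\varepsilon$ as in Theorem 1:*

(i) *if $\varepsilon\le1/15$, then $\lambda(P)\ge2\pi/(1+\varepsilon)$;*

(ii) *$\lambda(P)\ge2\pi-\pi\varepsilon-O(\varepsilon^{5/3})$ as $\varepsilon\to0$, with an absolute implied constant;*

(iii) *if $\varepsilon\le7/48$, then $\lambda(P)\ge8\pi/5$.*

*Proof.* Write $f(\alpha)=\alpha-\sin\alpha\cos\alpha$ and $g(\alpha)=\cos\alpha\,(1+\cos\alpha)$.

For (i), take $\alpha=0.9$ and $L=2\pi/(1+\varepsilon)$. Then $\varepsilon L\le\pi/8<0.41<f(\alpha)$ and $g(\alpha)>1$.

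For (ii), choose $\alpha$ with $f(\alpha)=2\pi\varepsilon$, and choose $L$ so that (2) is an equality. Since $f(\alpha)\sim2\alpha^3/3$, we have $\alpha=O(\varepsilon^{1/3})$. Hence $1/g(\alpha)=\frac12+O(\varepsilon^{2/3})$.

For (iii), take $\alpha=1.13$ and $L=8\pi/5$. Then $\varepsilon L\le7\pi/30<0.74<f(\alpha)$. Also $g(\alpha)>0.6$, so $\varepsilon/g(\alpha)<1/4$. ∎

## Noncrossing partitions in types $A$ and $B$

**Lemma 5.** *$\mathrm{NC}^A_n$ has a set of $2n+2$ left modular atoms and coatoms of multiplicity at most 2.*

*Proof.* Number the points modulo $n+1$. Let $a_i$ be the atom whose only non-singleton block is $\{i,i+1\}$. Let $c_i$ be the coatom in which $\{i\}$ is a block.

Suppose that $i$ and $i+1$ lie in different blocks $B,B'$ of a noncrossing partition $u$. The points of any third block $D$ cut the circle into arcs. Each of $B$ and $B'$ lies in one of these arcs, and it is the same arc, because $i$ and $i+1$ are adjacent. So merging $B$ and $B'$ gives a noncrossing partition. This is $u\vee a_i$, and it covers $u$. Similarly, if $i$ is not a singleton of $u$, then $u\wedge c_i$ is obtained by removing $i$ from its block, and is covered by $u$.

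A cover relation merges two blocks $B$ and $B'$. Since $B'$ lies in a single arc cut out by $B$, at most two pairs of adjacent points meet both blocks. Also, at most two points cease to be singletons. ∎

In type $B_n$, label the points cyclically by $1,\dots,n,\bar1,\dots,\bar n$. A partition in $\mathrm{NC}^B_n$ has at most one block which is fixed by the half-turn, called its *zero block*. The other blocks come in pairs $B,\bar B$. The rank of the partition is $n$ minus the number of these pairs [Rei].

**Lemma 6.** *$\mathrm{NC}^B_n$ has a set of $2n$ left modular atoms and coatoms of multiplicity at most 2.*

*Proof.* For $1\le i\le n$, let $a_i$ join $i$ to the next point and $\bar i$ to the next point. Let $c_i$ have the blocks $\{i\}$, $\{\bar i\}$, and a zero block containing all the other points.

It follows from the formula for the rank that the covers are of three kinds:

(a) two blocks $B,B'$ from different pairs are merged, as are $\bar B,\bar B'$;

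(b) a pair $B,\bar B$ is merged to form a zero block;

(c) a pair $B,\bar B$ is merged with an existing zero block $Z$.

Suppose that $a_i\not\le u$. Merge the blocks containing $i$ and its successor, and then those containing $\bar i$ and its successor. The result is symmetric, and it is noncrossing by the argument of Lemma 5. It is $u\vee a_i$, and it arises from $u$ by one of (a), (b), (c). If $u\not\le c_i$, then removing $i$ and $\bar i$ from their blocks gives $u\wedge c_i$, and increases the number of pairs by one. Thus the $a_i$ and $c_i$ are left modular.

We now count the $a_i$ acquired in a cover. In case (a), each of them has an adjacent pair meeting both $B$ and $B'$. In case (b), each has an adjacent pair meeting both $B$ and $\bar B$. In case (c), the block $Z$ contains two opposite points, which separate $B$ from $\bar B$, so each has an adjacent pair meeting both $B$ and $Z$. In all three cases there are at most two such adjacent pairs, as in Lemma 5. Finally, a cover destroys at most two pairs of singletons. ∎

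**Theorem 2.** *Let $P$ be $\mathrm{NC}^A_n$ or $\mathrm{NC}^B_n$.*

(i) *If $n\ge16$, then every loop in $K(P)$ of length less than $2\pi(1-1/n)$ is shrinkable.*

(ii) *As $n\to\infty$, we have $\lambda(P)\ge2\pi-\pi/n-O(n^{-5/3})$.*

(iii) *We have $\lambda(P)\ge8\pi/5$ for all $n$ in type $A$, and for all $n\ge8$ in type $B$.*

*Proof.* By Lemmas 5 and 6, Theorem 1 applies with $\varepsilon=n/(n^2-1)$ in type $A$ and with $\varepsilon=1/(n-1)$ in type $B$. In both cases $\varepsilon\le1/(n-1)$, so (i) and (ii) follow from the Corollary.

We have $\varepsilon\le7/48$ for $n\ge7$ in type $A$, and for $n\ge8$ in type $B$. For $n\le6$, the space $K(\mathrm{NC}^A_n)$ is CAT(1) by [BM, HKS, Jeo], so $\lambda(\mathrm{NC}^A_n)=2\pi$ by Proposition 2. This proves (iii). ∎

## Curvature

Theorem 2 does not by itself bound the lengths of closed geodesics, since Proposition 2 requires a space which is locally CAT(1). That is exactly what is available in an inductive approach to the conjecture, and we obtain the inductive step up to a small error.

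**Theorem 3.** *Let $P$ be $\mathrm{NC}^A_n$ or $\mathrm{NC}^B_n$ with $n\ge16$. Suppose that $|I|$ is CAT(0) for every proper interval $I$ of $P$. Then every closed geodesic in $K(P)$ has length at least $2\pi(1-1/n)$. Further, if $d$ is the metric of $Y(P)$, there is a CAT(0) metric $d'$ on $Y(P)$ with*
$$d\le d'\le\frac{n}{n-1}\,d .$$

*Proof.* By Proposition 1(ii), $K(P)$ is locally CAT(1). The first statement then follows from Theorem 2(i) and Proposition 2(i).

Put $q=n/(n-1)$, and let $K'$ be $K(P)$ with its metric multiplied by $q$. Then $K'$ is locally CAT(1) and has no short closed geodesic, so it is CAT(1). By Berestovskii's theorem [BH, II.3.14], the Euclidean cone over $K'$ is CAT(0). So is the product of this cone with $\mathbb R$, and we let $d'$ be the metric of that product.

The squared distance in a Euclidean cone is
$$(r-r')^2+4rr'\sin^2\bigl(\min(\delta,\pi)/2\bigr).$$
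Replacing $\delta$ by $q\delta$ multiplies the sine by a factor between $1$ and $q$. This gives the comparison between $d$ and $d'$. ∎

## Generalizing to type $BD_n^S$

Fix $S\subseteq\{1,\dots,n\}$. Reiner's poset $\mathrm{NC}^S_n$ consists of the elements of $\mathrm{NC}^B_n$ which have no block $\{i,\bar i\}$ with $i\in S$ (see [Rei, Tho]).

**Theorem 4.** *$\mathrm{NC}^S_n$ is graded of rank $n$, and for $n\ge31$,*
$$\lambda(\mathrm{NC}^S_n)\ge2\pi\,\frac{n-1}{n+1}.$$
*However, if $S\ne\emptyset$ and $n\ge4$, then $|\mathrm{NC}^S_n|$ is not CAT(0).*

*Proof.* We first show that covers in $\mathrm{NC}^S_n$ are covers in $\mathrm{NC}^B_n$. Let $u<v$ in $\mathrm{NC}^S_n$, and choose $w$ with $u\lessdot w\le v$ in $\mathrm{NC}^B_n$. It suffices to show that $w$ can be chosen in $\mathrm{NC}^S_n$.

If $w\notin\mathrm{NC}^S_n$, then $w$ merges two singletons $i,\bar i$ of $u$, with $i\in S$. The zero block $Z$ of $v$ then strictly contains $\{i,\bar i\}$. Let $j$ be the point following $i$ in $Z$, so that $j\ne\bar i$. Instead of forming $w$, merge $i$ with the block of $j$ in $u$, and $\bar i$ with the block of $\bar j$. The result is noncrossing, by the argument of Lemma 5 applied inside $Z$. It covers $u$, lies below $v$, and has no zero block, as required.

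Next, $\mathrm{NC}^S_n$ is closed under joining with the atoms $a_i$ of Lemma 6, because a zero block created or enlarged by such a join contains two adjacent points. These $n$ atoms are therefore left modular in $\mathrm{NC}^S_n$, with multiplicity at most 2. Part (i) of the Corollary applies with $\varepsilon=2/(n-1)$, and gives the bound on $\lambda$.

For the last statement, choose $p\in S$ and three other indices $i,j,k$. For a set $T$ of indices, let $z_T$ be the partition with zero block $T\cup\bar T$ whose other blocks are singletons. The interval $I=[\hat0,z_{pijk}]$ has rank 4. Consider the hexagon
$$z_{pi},\ z_{pij},\ z_{pj},\ z_{pjk},\ z_{pk},\ z_{pik}$$
in $K(I)$. Each of its edges joins vertices with heights $(-1,-1,1,1)/2$ and $(-1,-1,-1,3)/\sqrt{12}$. It therefore has length $\arccos(1/\sqrt3)<\pi/3$, so the hexagon is short.

The link of $z_{pi}$ is a complete bipartite graph with edges of length $\pi/2$. The two neighbours of $z_{pi}$ on the hexagon lie on the same side of this graph, so they are at distance $\pi$. The link of $z_{pij}$ is a bipartite graph with edges of length $\pi/3$. In it, $z_{pi}$ and $z_{pj}$ have no common neighbour, because $z_p\notin\mathrm{NC}^S_n$, so they are at distance at least $4\pi/3$. The same arguments apply at the other four vertices. Hence the hexagon is a short closed geodesic, and Proposition 1(i) completes the proof. ∎
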